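\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{center}
{\Large\bf A short proof of the pathwise Strichartz and local smoothing estimates for stochastic dispersive equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{quote}
\noindent{\small{\bf Abstract.}
We give a short proof of D.~Zhang's Strichartz and local smoothing estimates for dispersive equations of order $m\ge2$ with linear multiplicative noise, and obtain a smaller explicit constant. One energy inequality covers both conservative and non-conservative noise. It comes from conjugating the equation with the exponential series of a fixed operator of order zero, whose symbol we construct directly. We also prove that the constant has finite moments, and that the theorem needs a non-degeneracy condition at infinity which its original statement omits.}
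\end{quote}

\section{Introduction}

This note deals with the equation
\begin{equation}\label{eq}
dX=iP(x,D)X\,dt+F\,dt-\mu X\,dt+X\,dW,\qquad X(0)=X_0,
\end{equation}
on $[0,T]\times\R^d$. The differential operator $P=P(x,D)$ has order $m\ge2$, $D=-i\nabla$, and
\[
W(t,x)=\sum_{j=1}^N\mu_je_j(x)\beta_j(t),\qquad \mu=\frac12\sum_{j=1}^N|\mu_j|^2e_j^2,
\]
with complex numbers $\mu_j$, real functions $e_j$, and a standard Brownian motion $\beta=(\beta_1,\dots,\beta_N)$ with filtration $(\mathcal F_t)$. The datum $X_0$ is $\mathcal F_0$-measurable and $F$ is adapted. The noise is called {\it conservative} if every $\mu_j$ is purely imaginary.

Moment estimates of Strichartz type for stochastic convolutions go back to de Bouard and Debussche \cite{BD}, and were improved by Brze\'zniak and Millet \cite{BM}. Pathwise estimates for $P=-\Delta$ are due to Barbu, R\"ockner and Zhang \cite{BRZ}, who removed the noise by a rescaling and then used the deterministic results of \cite{MMT}. Zhang \cite[Theorem 2.6]{Z} extended them to non-trapping operators of any order, with explicit constants. We know of no other proof of that theorem.

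The difficult part is local smoothing. The established method starts from an escape function $h$ and conjugates the equation with the operator whose symbol is $e^{Mh}$, where $M$ dominates the lower order terms. See \cite{Doi,C,KPV}, and \cite{AAC,FT} for recent work on higher order equations. For \eqref{eq} the number $M$ is random, so \cite{Z} has to follow it through the symbolic calculus. This takes remainder estimates, a frequency cutoff exponentially large in $M$, a G{\aa}rding inequality depending on that cutoff, and a Neumann series of symbols for the inverse. The conservative case gets a separate argument, and both arguments are repeated for the inhomogeneous equation.

All of this can be avoided by quantizing first and exponentiating afterwards. Put $A=h(x,D)$. The power series $e^{MA}$ has inverse $e^{-MA}$, and its norm is at most $e^{CM}$ on any Banach space where $A$ is bounded. The conjugated equation is given by Taylor's formula in $M$. G{\aa}rding's inequality is then used once, for a deterministic symbol, and the conservative case is the choice $M=1$.

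There are two smaller changes. We construct $h$ from a radial multiplier and its average along the flow, whereas \cite{Z} quotes it from \cite{C}. We also subtract a free solution before applying the energy inequality, so that $A$ never acts on an $L^p$ space. Apart from It\^o calculus and Hahn--Banach, we quote only the textbook pseudo-differential calculus and the Christ--Kiselev lemma.

Several ideas are borrowed. The overall plan (rescaling, local smoothing with an interpolation step, duality) is that of \cite{Z}, and the passage from smoothing to Strichartz estimates is as in \cite{RS}. Exponentials of quantized escape functions are familiar in resonance theory \cite{SZ}, and so is averaging along a flow \cite{FS}. The radial multiplier is of Morawetz type. Intermediate weights like those in Lemma \ref{interp} appear in \cite{AAC}. Restarting the rescaling at stopping times, as we do in Section \ref{S6}, comes from \cite{Z2}.

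\medskip
{\bf Notations.} We write $\jb x=(1+|x|^2)^{1/2}$, and $|\cdot|_2$, $\jb{\cdot,\cdot}$ for the norm and inner product of $L^2(\R^d)$. Also $\dot W^{s,p}=|D|^{-s}L^p$, $H^\infty=\bigcap_kH^k$, and $L^qE=L^q(0,T;E)$. A prime marks a conjugate exponent or a dual space. The constants $C,c>0$ may change from line to line but never depend on $T$ or on the path of $\beta$.

\section{Formulation of the main result}

Let $H^s_\delta$ be the space with norm $|\jb x^\delta\jb D^sv|_2$; its dual is $H^{-s}_{-\delta}$. Solutions and forcing terms are measured in
\[
\X_{T,s,p,q}=L^q\dot W^{s,p}\cap L^2H^{\frac{m-1}2}_{-1},\qquad
\X'_{T,-s,p',q'}=L^{q'}\dot W^{-s,p'}+L^2H^{-\frac{m-1}2}_{1}.
\]
The assumptions are as follows.
\begin{enumerate}
\item[(A0)] $P=\sum_{|\alpha|\le m}a_\alpha(x)D^\alpha$ is self-adjoint, its coefficients are smooth and bounded, and its principal symbol $P_m=\sum_{|\alpha|=m}a_\alpha\xi^\alpha$ is real.
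\item[(A1)] Every derivative of positive order of $a_\alpha$ and of $e_j$ is $O(\jb x^{-2})$.
\item[(A2)] Along each integral curve of $H_{P_m}=\nabla_\xi P_m\cdot\nabla_x-\nabla_xP_m\cdot\nabla_\xi$ with $\xi\ne0$, one has $|x(t)|\to\infty$ as $t\to\pm\infty$. Moreover,
\begin{equation}\label{nd}
|\nabla_\xi P_m(x,\xi)|\ge c|\xi|^{m-1}\quad\text{for large }|x|.
\end{equation}
\item[(A3)] The triples $(s,p,q)$ considered belong to the set $\mathcal A$ of those triples in $[0,\infty)\times[2,\infty)\times(2,\infty]$ for which $\|e^{itP}v\|_{L^q(0,\infty;\dot W^{s,p})}\le C|v|_2$.
\end{enumerate}

Put
\[
\Phi=W-\frac t2\sum_{j=1}^N(|\mu_j|^2+\mu_j^2)e_j^2,\qquad \rho=1+T+\sup_{t\le T}|\beta(t)|.
\]
Then $de^\Phi=e^\Phi(dW-\mu\,dt)$. By It\^o's product rule, as in \cite{BRZ}, $X$ solves \eqref{eq} if and only if $u=e^{-\Phi}X$ solves
\begin{equation}\label{req}
\partial_tu=ie^{-\Phi}Pe^{\Phi}u+f,\qquad u(0)=u_0,
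\end{equation}
with $f=e^{-\Phi}F$ and $u_0=X_0$. Let $U(t,s)$ be the evolution operators of \eqref{req}, which exist by Theorem \ref{energy}. Let $e,e^*$ be any processes such that, almost surely,
\begin{equation}\label{ee}
|U(t,0)v|_2^2\le e(t)|v|_2^2,\qquad |U(0,t)^*v|_2^2\le e^*(t)|v|_2^2
\end{equation}
for all $v\in L^2$ and $t\le T$.

\begin{theorem}\label{main}
Assume {\rm(A0)--(A3)} and let $(s_i,p_i,q_i)\in\mathcal A$, $i=1,2,3$. There are constants $C_1>0$ and $C_2\ge0$ such that, with
\begin{equation}\label{D}
D_T=C_1(1+T)\bigl(1+|e|_{L^1(0,T)}\bigr)^{\frac12}\bigl(1+|e^*|_{L^1(0,T)}\bigr)^{\frac12}\rho^{m(m+1)}\exp(C_2\rho),
\end{equation}
the following estimates hold almost surely.

$(i)$ If $X_0\in L^2$ and $F\in\X'_{T,-s_2,p_2',q_2'}$, then
\[
\|e^{-\Phi}X\|_{\X_{T,s_1,p_1,q_1}}\le D_T\Bigl(|X_0|_2+\|e^{-\Phi}F\|_{\X'_{T,-s_2,p_2',q_2'}}\Bigr).
\]

$(ii)$ If also $P$ has constant coefficients, $X_0\in H^1$ and $\partial_jF\in\X'_{T,-s_3,p_3',q_3'}$, then
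\begin{align*}
\|\partial_j(e^{-\Phi}X)\|_{\X_{T,s_1,p_1,q_1}}\le\rho^mD_T^2\Bigl(&\|X_0\|_{H^1}+\|e^{-\Phi}F\|_{\X'_{T,-s_2,p_2',q_2'}}\\
&+\|\partial_j(e^{-\Phi}F)\|_{\X'_{T,-s_3,p_3',q_3'}}\Bigr).
\end{align*}
For conservative noise one can take $e=e^*=1$ and $C_2=0$.
\end{theorem}

\begin{remark}
The constant in \cite[Theorem 2.6]{Z} has $(1+T)^{5/2}$ in place of $1+T$, additional terms $e_T,e_T^*$ in the two brackets, and the power $\frac32(m^2-m+4)l$ of $\rho$, with $l\ge1$. Since $m(m+1)<\frac32(m^2-m+4)$ for every $m$, \eqref{D} implies that bound, with $l=1$ in all cases.
\end{remark}

\begin{remark}
Our statement corrects or makes precise three points of \cite{Z}.

(a) Condition \eqref{nd} is not listed there. Without it the theorem is false, even for $W=0$; see the Appendix. For constant coefficients \eqref{nd} is equivalent to non-trapping, and for uniformly elliptic $P$ it follows from Euler's identity. So it holds in all the examples of \cite{Z}.

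(b) In \cite[Lemma 4.5]{Z} the bounds \eqref{ee} are derived from semimartingales that depend on $v$, but the duality argument there uses them for all $v$ at once. We therefore state them in the uniform form. Theorem \ref{moments} shows that the smallest such $e,e^*$ are adapted and have finite moments. If $F=0$, our proof needs only the first bound in \eqref{ee}, and only for $v=X_0$.

(c) Part $(ii)$ is printed in \cite{Z} with $e^{\Phi}X$ and $|X_0|_2$. The proof given there shows that $e^{-\Phi}X$ and $\|X_0\|_{H^1}$ are meant.
\end{remark}

Section \ref{S3} collects the tools. Section \ref{S4} proves the energy inequality, and Section \ref{S5} deduces Theorem \ref{main}. Section \ref{S6} and the Appendix are complements, and are not used in that proof.

\section{Preliminaries}\label{S3}

Let $S^{k,\delta}$ be the space of symbols with $|\partial_\xi^\alpha\partial_x^\gamma a|\le C_{\alpha\gamma}\jb x^\delta\jb\xi^{k-|\alpha|}$, and let $S^k=S^{k,0}$. We use the same names for the corresponding operators $a(x,D)$. The following is the standard calculus for the metric $dx^2+\jb\xi^{-2}d\xi^2$ \cite[Sections 18.1, 18.4--18.6]{H}. The operations in $(i)$ and $(ii)$ are continuous in the symbols.

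\begin{lemma}\label{calc}
Let $a\in S^{k,\delta}$ and $a'\in S^{k',\delta'}$.

$(i)$ $a(x,D)$ is bounded from $H^s_\gamma$ to $H^{s-k}_{\gamma-\delta}$, and $a(x,D)^*\in S^{k,\delta}$.

$(ii)$ For $n\ge0$, the symbol of $a(x,D)a'(x,D)$ equals $\sum_{|\alpha|<n}\frac1{\alpha!}\partial_\xi^\alpha a\,D_x^\alpha a'$ modulo $S^{k+k'-n,\delta+\delta'}$.

$(iii)$ (Sharp G{\aa}rding inequality.) If $a\ge0$, then $\re\jb{a(x,D)v,v}\ge-C\|v\|^2_{H^{(k-1)/2}_{\delta/2}}$.
\end{lemma}

\begin{lemma}[Christ--Kiselev \cite{CK}; see also {\cite[Lemma 3.1]{SS}}]\label{CK}
Let $E_1,E_2$ be Banach spaces and $1\le r_1<r_2\le\infty$. If $g\mapsto\int_0^Tk(t,s)g(s)\,ds$ is bounded from $L^{r_1}E_1$ to $L^{r_2}E_2$, then so is $g\mapsto\int_0^tk(t,s)g(s)\,ds$. The norm increases at most by a factor depending on $r_1,r_2$.
\end{lemma}

Fix $\sigma=1+\frac1m$, so that $1<\sigma<2$ and $\sigma(m-2)\le m-1$. We use two Hilbert spaces and two classes of operators:
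\begin{align*}
Y&=H^{\frac{m-1}2}_{-\sigma/2}\cap L^2,&\B&=S^{m-1,-2}+S^0,\\
Z&=H^{\frac{m-2}2}_{-1/2}\cap L^2,&\Rem&=S^{m-2,-1}+S^0.
\end{align*}
In each intersection the squared norms are added. By Lemma \ref{calc}, operators in $S^0$ are bounded on $Y,Z,Y',Z'$, and
\begin{equation}\label{maps}
\B\subset\mathcal L(Y,Y'),\qquad\Rem\subset\mathcal L(Z,Z'),\qquad[S^0,\,S^{m-1,-1}+S^0]\subset\Rem .
\end{equation}
All error terms will be bounded from $Z$ to $Z'$, and the next lemma absorbs them.

\begin{lemma}\label{interp}
For $K\ge1$ and $v\in H^\infty$,
\[
K\|v\|_Z^2\le\tfrac14\|v\|_Y^2+CK^{m-1}|v|_2^2 .
\]
\end{lemma}

\begin{proof}
Let $v\ne0$. Put $\kappa=\frac\sigma{2(m-1)}$, $G_j=\jb x^{-j\kappa}\jb D^{j/2}$ and $n_j=|G_jv|_2$. Since $G_j^*G_j\in S^{j,-2j\kappa}$, Lemma \ref{calc}$(i)$ gives $n_j^2\le Cn_{j-1}n_{j+1}$. So $\log n_j+Cj^2$ is a convex sequence for large $C$, and
\[
n_{m-2}\le Cn_{m-1}^{\frac{m-2}{m-1}}\,n_0^{\frac1{m-1}}.
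\]
Here $n_{m-1}\le\|v\|_Y$, and $\|v\|_Z^2\le n_{m-2}^2+n_0^2$ because $(m-2)\kappa\le\frac12$. Young's inequality finishes the proof.
\end{proof}

\section{Local smoothing estimates}\label{S4}

This section is deterministic.

\begin{theorem}\label{energy}
Assume {\rm(A0)--(A2)}. Let $B\in C([0,T];\B)$ and $L=iP+B$.

$(i)$ For $k\in\R$, $u_0\in H^k$ and $f\in L^1H^k$, the problem $\partial_tu=Lu+f$, $u(0)=u_0$, has a unique solution in $C([0,T];H^k)$. The evolution operators $U(t,s)$, $s,t\in[0,T]$, are bounded on $H^k$, and
\begin{equation}\label{duh}
u(t)=U(t,0)\Bigl(u_0+\int_0^tU(0,s)f(s)\,ds\Bigr).
\end{equation}

$(ii)$ There are a constant $C$ and a continuous seminorm $|\cdot|_\B$ on $\B$, depending only on $P$, with the following property. Let $M,b\ge1$ be such that
\begin{equation}\label{Mb}
|B(t)|_\B\le b,\qquad\re\jb{B(t)v,v}\le(M-1)\|v\|_Y^2+b\|v\|_Z^2
\end{equation}
for all $t\le T$ and $v\in H^\infty$. Then, for $u_0\in L^2$, $f\in L^2Y'$ and $t\le T$,
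\begin{equation}\label{en}
|u(t)|_2^2+\int_0^t\|u\|_Y^2\,ds\le e^{CM}\Bigl(|u_0|_2^2+\int_0^t\bigl(b^{m-1}|u|_2^2+\|f\|_{Y'}^2\bigr)ds\Bigr).
\end{equation}
\end{theorem}

We first construct the escape function.

\begin{lemma}\label{escape}
There is a real $h\in S^0$ with $\nabla_xh\in S^{0,-1}$ and
\[
H_{P_m}h\ge\jb x^{-\sigma}\jb\xi^{m-1}\qquad\text{for }|\xi|\ge1 .
\]
\end{lemma}

\begin{proof}
We work with functions homogeneous of degree zero in $\xi$, that is, on $\R^d\times\mathbb S^{d-1}$. There $V=|\xi|^{1-m}H_{P_m}$ is a bounded vector field; call its flow $\gamma_t$. Put $r=|x|$ and $\nu=Vx=|\xi|^{1-m}\nabla_\xi P_m$. For large $r$ we have $|\nu|\ge c$ by \eqref{nd}, and $|V\nu|\le Cr^{-2}$ by (A1).

For $R\ge1$, let $\psi(r)=\exp(-(r-R)^{-1/m})$ if $r>R$, and $\psi(r)=0$ otherwise. This function is smooth and bounded, and $\psi'\ge\frac1mr^{-\sigma}\psi$. The function $g=\psi(r)Vr=\psi(r)\,\nu\cdot x/r$ satisfies
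\[
Vg=\psi'\,(Vr)^2+\psi\,\frac{|\nu|^2-(Vr)^2}r+\psi\,\frac xr\cdot V\nu\ \ge\ \psi\Bigl(\frac{|\nu|^2}{m\,r^\sigma}-\frac C{r^2}\Bigr).
\]
Since $\sigma<2$, we can fix $R$ so large that $Vg\ge c\,\psi(r)\jb x^{-\sigma}$ everywhere.

It remains to gain positivity on the compact set $\Sigma=\{r\le R+1\}$. The orbits of $V$ are reparametrized bicharacteristics. By (A2) and compactness, there is $\tau>0$ such that every orbit starting in $\Sigma$ meets $\{r>R\}$ by time $\tau$. Hence $\tilde g=\int_0^\tau g\circ\gamma_t\,dt$ satisfies
\[
V\tilde g=\int_0^\tau(Vg)\circ\gamma_t\,dt>0\quad\text{on }\Sigma .
\]
Take $\chi\in C_c^\infty(\R^d)$ equal to $1$ for $r\le R+2$, and put $h_0=\lambda g+\chi\tilde g$ with $\lambda>0$. On $\Sigma$ we have $Vh_0\ge V\tilde g>0$. Outside $\Sigma$ we have $Vg\ge c\jb x^{-\sigma}$, while $V(\chi\tilde g)$ has compact support. So $Vh_0\ge c\jb x^{-\sigma}$ everywhere if $\lambda$ is large.

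All derivatives of positive order of $\psi(r)x/r$ are $O(\jb x^{-1})$. With (A1), this gives the symbol bounds for $h_0$ away from $\xi=0$. To obtain $h$, multiply $h_0$ by a large constant and by a smooth function of $\xi$ which vanishes near $0$ and equals $1$ for $|\xi|\ge\frac12$.
\end{proof}

\begin{corollary}\label{comm}
Let $A=h(x,D)$ and $Q=i[A,P]$. Then $Q\in S^{m-1,-1}+S^0$, and
\[
\re\jb{Qv,v}\le-\|v\|_Y^2+C\|v\|_Z^2,\qquad v\in H^\infty .
\]
\end{corollary}

\begin{proof}
Expand $AP$ and $PA$ by Lemma \ref{calc}$(ii)$ with $n=m$. The remainders are in $S^0$, and the terms with $\alpha=0$ cancel. Every other term contains an $x$-derivative of $h$ or of $P$, and so lies in $S^{m-|\alpha|,-1}$. Thus $H_{P_m}h\in S^{m-1,-1}$, and $Q=-(H_{P_m}h)(x,D)$ modulo $\Rem$.

For large $C$, the symbol
\[
a=H_{P_m}h-\jb x^{-\sigma}\jb\xi^{m-1}+C\jb x^{-1}\in S^{m-1,-1}
\]
is nonnegative. With $G=\jb x^{-\sigma/2}\jb D^{(m-1)/2}$ we have $Q=-(G^*G+1)-a(x,D)$ modulo $\Rem$. Now apply Lemma \ref{calc}$(iii)$ and \eqref{maps}.
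\end{proof}

\begin{proof}[Proof of Theorem \ref{energy}]
We first prove \eqref{en} for $u\in C^1([0,T];H^\infty)$ and $f=\partial_tu-Lu$. The series $e^{sA}=\sum_ns^nA^n/n!$ converges on every $H^k$. It also converges on $L^2,Y,Z,Y',Z'$, where its norm is at most $e^{C|s|}$. Taylor's formula in $s$, of second order for $iP$ and of first order for $B$, gives
\begin{gather*}
e^{MA}Le^{-MA}=iP+MQ+B+J,\\
J=\int_0^Me^{sA}\bigl((M-s)[A,Q]+[A,B]\bigr)e^{-sA}\,ds .
\end{gather*}
By \eqref{maps}, $[A,Q]\in\mathcal L(Z,Z')$, and $|B|_\B:=\|[A,B]\|_{\mathcal L(Z,Z')}$ is a continuous seminorm on $\B$. Hence $\|J\|_{\mathcal L(Z,Z')}\le be^{CM}$.

Put $v=e^{MA}u$, so that $\partial_tv=(iP+MQ+B+J)v+e^{MA}f$. We have $\re\jb{iPv,v}=0$. Corollary \ref{comm} and \eqref{Mb}, followed by Lemma \ref{interp}, give
\begin{align*}
\frac12\frac d{dt}|v|_2^2
&\le-\|v\|_Y^2+be^{CM}\|v\|_Z^2+e^{CM}\|f\|_{Y'}\|v\|_Y\\
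&\le-\tfrac12\|v\|_Y^2+e^{CM}\bigl(b^{m-1}|v|_2^2+\|f\|_{Y'}^2\bigr).
\end{align*}
Integrating and returning to $u=e^{-MA}v$, we obtain \eqref{en}.

Well-posedness follows in the usual way. By \eqref{maps}, every $B\in C([0,T];\B)$ satisfies \eqref{Mb} for some $M,b$. By Lemma \ref{calc} and (A1), the operators $\jb D^kL\jb D^{-k}$ and $-L^*$ have the same form as $L$. Reversing time replaces $P$ by $-P$, which also satisfies (A0)--(A2). Since $\|f\|_{Y'}\le|f|_2$, Gronwall's lemma therefore gives
\[
\|u(t)\|_{H^k}\le C_{k,B,T}\bigl(\|u(s)\|_{H^k}+\|\partial_tu-Lu\|_{L^2H^k}\bigr)
\]
for all $k$ and all $s,t\in[0,T]$, and likewise for $-L^*$. By mollification this holds for $u\in C([0,T];H^{k+m})\cap C^1([0,T];H^k)$, which gives uniqueness since $k$ is arbitrary. The estimate for $-L^*$ gives existence by Hahn--Banach, as in the proof of \cite[Theorem 23.1.2]{H}. This defines $U(t,s)$, and \eqref{duh} is Duhamel's formula. Smooth data have smooth solutions, so \eqref{en} extends by density to $u_0\in L^2$ and $f\in L^2Y'$.
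\end{proof}

\section{Proof of the main result}\label{S5}

Fix a path of $\beta$. We estimate the solution of \eqref{req} for arbitrary $u_0$ and $f$. All the spaces of forcing terms embed in $L^1H^k$ for some $k<0$, so the equations below are covered by Theorem \ref{energy}$(i)$.

\medskip
{\it Step 1: the size of the perturbation.} By Leibniz' formula, $ie^{-\Phi}Pe^\Phi=iP+B$ with
\[
B=i\sum_{1\le|\alpha|\le m}\frac1{\alpha!}\,(e^{-\Phi}D^\alpha e^\Phi)\,(\partial_\xi^\alpha P)(x,D).
\]
The $e_j$ are bounded, as one sees by integrating (A1) along rays. So $|\Phi|\le C\rho$, and the $x$-derivatives of $\Phi$ of positive order are $O(\rho\jb x^{-2})$. Hence the term with index $\alpha$ is $O(\rho^{|\alpha|})$ in $S^{m-|\alpha|,-2}$. By \eqref{maps},
\begin{equation}\label{Bnorm}
\|B(t)\|_{\mathcal L(Y,Y')}\le C\rho^m,
\end{equation}
and \eqref{Mb} holds with $M=C\rho$ and $b=C\rho^m$. In the conservative case $\Phi=W$ is purely imaginary. Then $B$ is skew-symmetric and $U(t,s)$ is unitary, so we can take $M=1$ and $e=e^*=1$.

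Put $\Lambda=e^{CM}b^{m-1}$. Theorem \ref{energy} gives
\begin{equation}\label{en2}
\|u\|_{L^2Y}^2\le\Lambda\bigl(|u_0|_2^2+\|u\|_{L^2L^2}^2+\|f\|_{L^2Y'}^2\bigr).
\end{equation}

\medskip
{\it Step 2: forcing in $L^2Y'$.} Write $E=1+|e|_{L^1(0,T)}$ and $E^*=1+|e^*|_{L^1(0,T)}$. For $z_0\in H^\infty$, the function $z(t)=U(0,t)^*z_0$ solves $\partial_tz=ie^{\overline\Phi}Pe^{-\overline\Phi}z$. This is \eqref{req} with $-\overline\Phi$ in place of $\Phi$, so Step 1 applies to it. From \eqref{en2} and \eqref{ee} we get $\|z\|_{L^2Y}^2\le\Lambda E^*|z_0|_2^2$. By duality,
\[
\Bigl|\int_0^tU(0,s)f(s)\,ds\Bigr|_2\le(\Lambda E^*)^{\frac12}\|f\|_{L^2Y'} .
\]
Thus \eqref{duh} gives $|u(t)|_2^2\le e(t)\Lambda E^*(|u_0|_2+\|f\|_{L^2Y'})^2$. Inserting this in \eqref{en2},
\begin{equation}\label{ls}
\|u\|_{L^2Y}\le\Gamma\bigl(|u_0|_2+\|f\|_{L^2Y'}\bigr),\qquad\Gamma=\Lambda(EE^*)^{\frac12}.
\end{equation}

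\medskip
{\it Step 3: the free equation.} Put $\mathcal S_1=L^{q_1}\dot W^{s_1,p_1}$, $\mathcal S_2'=L^{q_2'}\dot W^{-s_2,p_2'}$ and $\I g(t)=\int_0^te^{i(t-s)P}g(s)\,ds$. Theorem \ref{energy} with $B=0$ gives
\[
\|e^{itP}v\|_{L^2Y}\le C(1+T)^{\frac12}|v|_2 .
\]
Composing this bound and (A3) with their duals, we bound the operator $g\mapsto e^{itP}\int_0^Te^{-isP}g(s)\,ds$. Since $q_2'<2<q_1$, Lemma \ref{CK} then yields
\begin{equation}\label{free}
\|\I\|_{\mathcal S_2'\to\mathcal S_1}+\|\I\|_{\mathcal S_2'\to L^2Y}+\|\I\|_{L^2Y'\to\mathcal S_1}\le C(1+T)^{\frac12},
\end{equation}
first for $H^\infty$-valued $g$ and then by density.

\medskip
{\it Step 4: proof of $(i)$.} Let $f=f_1+f_2$ with $f_1\in L^2Y'$ and $f_2\in\mathcal S_2'$, and put $\mathcal N=|u_0|_2+\|f_1\|_{L^2Y'}+\|f_2\|_{\mathcal S_2'}$. The function $u-\I f_2$ solves \eqref{req} with datum $u_0$ and forcing term $f_1+B\I f_2$. So \eqref{Bnorm}, \eqref{ls} and \eqref{free} give
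\[
\|u\|_{L^2Y}\le C(1+T)^{\frac12}\rho^m\,\Gamma\mathcal N .
\]
Next, $u=e^{itP}u_0+\I(Bu+f_1)+\I f_2$. So (A3), \eqref{Bnorm} and \eqref{free} give
\[
\|u\|_{\mathcal S_1}\le C(1+T)\rho^{2m}\,\Gamma\mathcal N .
\]
Finally, $Y\subset H^{(m-1)/2}_{-1}$, $H_1^{-(m-1)/2}\subset Y'$, and $\rho^{2m}\Gamma=Ce^{CM}\rho^{m(m+1)}(EE^*)^{1/2}$. This proves $(i)$, with $C_2=0$ when $M=1$.

\medskip
{\it Step 5: proof of $(ii)$.} Since $[\partial_j,P]=0$, the function $\partial_ju$ solves \eqref{req} with datum $\partial_ju_0$ and forcing term $\partial_jf+[\partial_j,B]u$. By Step 1, $[\partial_j,B]$ is $O(\rho^m)$ in $S^{m-1,-2}$. Therefore
\[
\|[\partial_j,B]u\|_{L^2H_1^{-(m-1)/2}}\le C\rho^m\|u\|_{\X_{T,s_1,p_1,q_1}} .
\]
Apply Step 4 to $\partial_ju$ and then to $u$, and enlarge $C_1$. \hfill$\square$

\section{Application: moments of the constant}\label{S6}

\begin{theorem}\label{moments}
Assume {\rm(A0)--(A2)}. The processes $e(t)=\|U(t,0)\|^2_{\mathcal L(L^2)}$ and $e^*(t)=\|U(0,t)\|^2_{\mathcal L(L^2)}$ are adapted, and $\sup_{t\le T}(e(t)+e^*(t))$ has finite moments of all orders. With this choice, so does $D_T$.
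\end{theorem}

\begin{proof}
For $v\in H^\infty$, Duhamel's formula shows that $U(t,0)v$ and $U(0,t)v$ depend continuously on $\beta|_{[0,t]}$. Taking suprema over a countable dense set of $v$ gives adaptedness.

Let $\tau_0=0$, and let $\tau_{n+1}$ be the first $t>\tau_n$ with $|\beta(t)-\beta(\tau_n)|+t-\tau_n=1$. Let $u=U(\cdot,0)v$ and $X=e^\Phi u$. On $[\tau_n,\tau_{n+1}]$, the function $e^{\Phi(\tau_n)}u$ solves the homogeneous equation \eqref{req} with $\Phi-\Phi(\tau_n)$ in place of $\Phi$. For this equation Step 1 applies with $\rho$ replaced by $3$. Using \eqref{en} and Gronwall's lemma in both time directions, we get
\[
C^{-1}|X(\tau_n)|_2\le|X(t)|_2\le C|X(\tau_n)|_2,\qquad\tau_n\le t\le\tau_{n+1}.
\]
Consequently $e(t)+e^*(t)\le\exp(C(\rho+n_T))$ for $t\le T$, where $n_T=\min\{n:\tau_n\ge T\}$.

The increments $\tau_{n+1}-\tau_n$ are positive, independent and identically distributed. So, for every $\lambda>0$,
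\[
\mathbb P(n_T>n)=\mathbb P(\tau_n<T)\le e^{\lambda T}\bigl(\mathbb E\,e^{-\lambda\tau_1}\bigr)^n .
\]
Since $\mathbb E\,e^{-\lambda\tau_1}\to0$ as $\lambda\to\infty$, all exponential moments of $n_T$ are finite. The same is true of $\rho$, and the theorem follows.
\end{proof}

\section{Appendix}

We show that \eqref{nd} cannot be omitted. Take $d=1$, $W=F=0$, and
\[
P=\bigl(\jb x^{-1/2}D\jb x^{-1/2}\bigr)^2\in S^{2,-2}.
\]
The substitution $u(x)=\jb x^{1/2}w(y)$, $y=\int_0^x\jb{x'}\,dx'$, is unitary and turns $P$ into $D_y^2$. So $P$ is self-adjoint and non-trapping. It satisfies every assumption listed in \cite{Z}, with the triple $(0,2,\infty)$.

Suppose that $u=e^{itP}u_0$ satisfied $\|u\|_{L^2H^{1/2}_{-1}}\le C_T|u_0|_2$ for all $u_0$. Since $\frac d{dt}\jb{xu,u}=\jb{i[x,P]u,u}$ and $[x,P]\in S^{1,-2}$, we would have
\begin{equation}\label{cm}
|\jb{xu(T),u(T)}-\jb{xu_0,u_0}|\le C_T'|u_0|_2^2,\qquad u_0\in C_c^\infty .
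\end{equation}
Choose $w_0=e^{i\lambda y}\varphi(y)$ with $0\ne\varphi\in C_c^\infty$. Then $|u_0|_2$ and $\jb{xu_0,u_0}$ do not depend on $\lambda$. On the other hand, Galilean invariance and monotone convergence give
\[
\jb{xu(T),u(T)}=\int x(y-2\lambda T)\,|e^{iTD_y^2}\varphi(y)|^2\,dy\longrightarrow-\infty\qquad(\lambda\to\infty),
\]
where $x(\cdot)$ is the inverse of $x\mapsto y$. This contradicts \eqref{cm}.

\end{document}
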